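# Sharp estimated transversality for asymptotically holomorphic jets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auroux proved that an asymptotically holomorphic section can be perturbed by at most $\delta$ so that its $r$-jet becomes $\eta$-transverse to an asymptotically holomorphic Whitney stratification, for some unspecified $\eta>0$. For invariant algebraic strata over a manifold of real dimension $2n$, we prove that one can take
$$\eta=c\,\delta\left(\frac{\log\log(1/\delta)}{\log(1/\delta)}\right)^{n/2}.$$
This is optimal up to the constant, already for the zero section of a line bundle. We also remove three hypotheses from Auroux's general theorem: the bundles need not be locally splittable, the strata need not be asymptotically holomorphic, and the strata need not be transverse to the fibres.

## 1. Introduction

### 1.1. Setting

Let $(X,J,g)$ be a closed almost Hermitian manifold of real dimension $2n$. Let $c_k\to\infty$, and put $g_k=c_kg$ and $h=c_k^{-1/2}$. Norms and distances refer to $g_k$, and balls $B(x,R)\subset X$ are closed.

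Let $E_k$ be Hermitian bundles of rank $m$ with unitary connections of curvature $F$. We assume that they are *asymptotically very ample* in the sense of [A1]. In the metric $g_k$ this means
$$iF(v,Jv)\ge |v|^2\,\mathrm{Id},\qquad |F^{0,2}|\le Ch,\qquad |\nabla^jF|\le C_jh^j\quad(j\ge0).\tag{1}$$
For a sequence $\mathbf b=(b_j)$ of positive numbers, put
$$\mathcal A_k(\mathbf b)=\{s\in\Gamma(E_k):\ |\nabla^js|\le b_j,\ |\nabla^j\bar\partial s|\le b_jh\ \text{ for all }j\ge 0\}.$$
A sequence $(s_k)$ is *asymptotically holomorphic* if $s_k\in\mathcal A_k(\mathbf b)$ for some $\mathbf b$.

The jet $j^rs=(s,\partial s,(\partial\partial s)_{\rm sym},\dots)$ is a section of
$$\mathcal J^rE_k=\bigoplus_{j\le r}\mathrm{Sym}^j(T^{*1,0}X)\otimes E_k.$$
We give this bundle the induced metric and unitary connection. Its model fibre is the space $\mathcal J^r_{n,m}\cong\mathbb C^N$ of $r$-jets of holomorphic maps $\mathbb C^n\to\mathbb C^m$.

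Let $S\subset\mathcal J^rE_k$ be a real submanifold. A real covector at $y\in S$ splits into horizontal and vertical parts $(\mu,\lambda)$. Define
$$\theta_S(s,x)=\inf\big\{|j^rs(x)-y|+|\mu+\lambda\circ\nabla j^rs(x)|\big\}.\tag{2}$$
The infimum is over all $y\in S$ above $x$ and all unit conormals $(\mu,\lambda)$ to $S$ at $y$. Put $\theta_S(s)=\inf_x\theta_S(s,x)$. For a subset of $S$ we restrict $y$ to that subset, and for a finite family of submanifolds we take the minimum. Directly from (2),
$$\theta_S(s+\tau,x)\ge\theta_S(s,x)-|j^r\tau(x)|-|\nabla j^r\tau(x)|.\tag{3}$$

For $s\in\mathcal A_k(\mathbf b)$ and small $\eta$, the bound $\theta_S(s)\ge\eta$ implies $c\eta$-transversality in the sense of [A1, Definition 3.3]. Indeed, suppose that the graph of $j^rs$ passes within $t$ of a point $y\in S$ above $x$, with minimum angle at most $t$. Since $j^rs$ is $C^2$-bounded, both terms in (2) are then $O(t)$ for a suitable conormal at $y$.

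For the stratum $S_0$ of jets whose value is zero,
$$\theta_{S_0}(s,x)=|s(x)|+\min_{|\lambda|=1}|\lambda\circ\nabla s(x)|.$$
Up to a factor $2$, this is Donaldson's measure of transversality to zero.

### 1.2. Previous results

Donaldson [D1, D2] and Auroux [A2] proved uniform transversality to the zero section. Auroux [A1, Theorem 1.1] extended it to jets, for locally splittable $E_k$ and asymptotically holomorphic Whitney quasi-stratifications transverse to the fibres. Mohsen proved transversality to zero along real submanifolds of $X$ [M1], and an avoidance theorem for algebraic sets of jets [M3]. Martínez Torres [MT] proved a relative version for jets, again with asymptotically holomorphic strata. Both [A3] and [MT] point out that the connection on $\mathcal J^rE_k$ must be modified to make jets asymptotically holomorphic. Our arguments do not use that property of jets.

These proofs start from a local lemma, which gives transversality $\delta(\log\frac1\delta)^{-\nu}$ on one ball. The simplified proof in [A3] allows affine perturbations, and for $m\le n$ one can read off from it $\nu=(m(n+1)-1)/2$.

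The local lemma is then iterated over Donaldson's colouring of $X$. This takes on the order of $(\log\log\frac1\delta)^n$ colours, and each costs a power of $\log\frac1\delta$. Even for the zero section, the resulting global bound has the form
$$\eta=\delta\,(\log\tfrac1\delta)^{-C(\log\log(1/\delta))^n}.$$
The colouring argument breaks down if the local loss is a power of $\delta$ (see [AS]). It is still the method used in the recent paper [HX]. Sena-Dias [S] studies a different quantitative question: the numerical value of the best constant when no section is to be approximated. I know of no earlier global bound with a fixed power of $\log\frac1\delta$, and no earlier proof that a loss is necessary.

### 1.3. New results

Suppose that $E_k$ and its connection reduce to a fixed closed subgroup $G\subset U(m)$ with Lie algebra $\mathfrak g$. The choice $G=U(m)$ is always allowed.

Call $S\subset\mathcal J^r_{n,m}$ *admissible* if it is a smooth, locally closed, complex algebraic subvariety of pure positive codimension that is invariant under

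- $U(n)\times G$, and
- multiplication by the $r$-jet at $0$ of $e^{a(\zeta)}$, for every complex affine map $a:\mathbb C^n\to\mathfrak g+i\mathfrak g$.

Such an $S$ defines a submanifold of $\mathcal J^rE_k$, also denoted by $S$. Examples are the zero section and the determinantal strata of [A1, §5]. For $E_k=\mathbb C^m\otimes L_k$ and $G=U(1)$, further examples are the Boardman classes of maps to $\mathbb{CP}^{m-1}$.

Write
$$\Lambda(\delta)=\frac{\log(1/\delta)}{\log\log(1/\delta)}.$$

**Theorem A.** *Let $\mathcal S$ be a finite family of admissible varieties. Let $p$ be their least complex codimension and put $q=\max(1,p-n)$. There is a sequence $\mathbf b^*$, and for each $\mathbf b$ there are $c,\delta_0>0$, with the following property. For $0<\delta<\delta_0$, all $k\ge K(\delta,\mathbf b)$ and all $s\in\mathcal A_k(\mathbf b)$, there is $\tau\in\mathcal A_k(\delta\mathbf b^*)$ with $|\tau|_{C^{r+1}}<\delta$ and*
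$$\theta_{\mathcal S}(s+\tau)\ge c\,\delta\,\Lambda(\delta)^{-n/(2q)}.$$

No Whitney or frontier condition is assumed. The estimate is uniform up to the singular boundaries of the strata.

**Theorem B.** *Let $X$ and $E_k$ be as in §1.1, and put $q=\max(1,m-n)$. There are $\mathbf b$, $C$ and $\delta_0>0$ with the following property. For each $0<\delta<\delta_0$ there are $s_k\in\mathcal A_k(\mathbf b)$ such that every asymptotically holomorphic sequence $\sigma_k$ with $\sup|\sigma_k-s_k|\le\delta$ satisfies*
$$\limsup_{k\to\infty}\theta_{S_0}(\sigma_k)\le C\,\delta\,\Lambda(\delta)^{-n/(2q)}.$$

Thus Theorem A is sharp for the zero section in every dimension and rank. When $m\le n+1$, it is sharp for every family containing $S_0$. This includes the families used to construct Lefschetz pencils and generic maps to $\mathbb{CP}^j$, $j\le n$.

The third theorem concerns general real strata. Its two hypotheses are defined in §7. *Regularity* means bounded geometry of order $2n+1$ away from the boundary, up to a $C^1$-small error. *Condition (W)* is a uniform Whitney (a) condition, which allows exceptional points of the kind used in quasi-stratifications.

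**Theorem C.** *Let $\mathcal S_k=(S^1_k,\dots,S^L_k)$ be regular real submanifolds of $\mathcal J^rE_k$ satisfying (W). For each $\mathbf b$ and $\delta>0$ there are $\eta>0$ and $K$ with the following property. For $k\ge K$ and $s\in\mathcal A_k(\mathbf b)$, there is $\tau\in\mathcal A_k(\delta\mathbf b^*)$ with $|\tau|_{C^{r+1}}<\delta$ and $\theta_{\mathcal S_k}(s+\tau)\ge\eta$.*

None of these theorems assumes local splittability. In §7.3 we check that Auroux's stratifications satisfy the hypotheses of Theorem C. The sharp rate is claimed only for admissible strata. We do not estimate $K$ or treat one-parameter families.

There are two main ingredients. We replace the iteration over colours by one application of the Lovász local lemma on large balls (§3). We then prove a complex Sard estimate in which a ball of radius $R\le\sqrt d$ costs no more than a unit ball, where $d$ is the degree (§4).

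Constants $c,C$ never depend on $k$, $x$, $\delta$, $\eta$, $R$ or $d$.

## 2. The local model without a splitting hypothesis

The first lemma is an elementary fact about almost commuting matrices; compare [PS].

**Lemma 2.1.** *If Hermitian $m\times m$ matrices $A_i$ satisfy $\|[A_i,A_j]\|\le t^2$, then they lie within $C_mt$ of commuting Hermitian matrices.*

*Proof.* Induct on $m$. Subtracting scalars, assume that the $A_i$ are traceless and that $a=\|A_1\|$ is the largest of their norms. If $a\le t$, replace them all by zero.

Otherwise the spectrum of $A_1$ has a gap of length at least $a/m$. Split $\mathbb C^m$ at this gap. Computing $[A_1,A_i]$ in an eigenbasis of $A_1$ shows that the off-diagonal blocks of $A_i$ have norm at most $Ct^2/a\le Ct$. The diagonal blocks therefore have commutators $O(t^2)$. Discard the off-diagonal blocks and apply the inductive hypothesis to the diagonal ones. ∎

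Fix $\iota>0$ below the injectivity radius of $g$. At $x\in X$, choose a unitary basis of $T_xX$ and a $G$-frame of $E_k$. Use $g_k$-normal coordinates $z$ on $|z|\le\iota/h$, and trivialise $E_k$ and $T^{*1,0}X$ by radial parallel transport. We call this a *standard chart*.

Write $\mathcal O(h)$ for a quantity whose derivatives of each order $j\ge0$ are bounded by $C_jh(1+|z|)^{C_j}$. The chart is a dilation of a $g$-normal chart. Hence $g_k$, $J$ and the connections on $TX$ and $T^{*1,0}X$ differ from the flat ones by $\mathcal O(h)$.

The Ricci identity expresses $[F_{ab},F_{cd}]$ through $\nabla^2F$ and the Riemann tensor of $g_k$ acting on $F$. Both are $O(h^2)$. By (1) and Lemma 2.1,
$$F(x)=F^0+O(h),$$
where $F^0$ is a constant $\mathfrak u(m)$-valued $(1,1)$-form with commuting components. Put
$$Q(z)=\tfrac i4F^0(z,iz),\qquad A^0=\tfrac12F^0(z,\cdot)=\bar\partial Q-\partial Q.$$
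The matrices $Q(z)$ are Hermitian and commute with each other. For large $k$ they satisfy $|z|^2/8\le Q(z)\le C|z|^2$.

**Lemma 2.2.** *The connection form of $E_k$ in a standard chart is $A=A^0+\mathcal O(h)$.*

*Proof.* In radial gauge, $A_z(v)=\int_0^1tF_{tz}(z,v)\,dt$. So bounds of the required type for $F-F^0$, up to order $j$, imply such bounds for $A-A^0$ up to order $j$. For $j=0$, integrate $|\nabla F|\le Ch$ along rays.

The difference between the ordinary and covariant derivatives of $F$ of order $j+1$ is a universal polynomial in the derivatives of order at most $j$ of $F$, $A$ and the Christoffel symbols. This polynomial vanishes at $(F^0,A^0,0)$, because $F^0$ is constant and commutes with $A^0$. Since $|\nabla^{j+1}F|=O(h)$, the bounds follow by induction on $j$. ∎

The *model* is the trivial bundle over $\mathbb C^n$ with connection $d+A^0$. Its holomorphic sections are $e^{-Q}f$ with $f$ entire, and
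$$\nabla^{1,0}(e^{-Q}f)=e^{-Q}(\partial f-2(\partial Q)f).\tag{4}$$
The coefficients of $\partial Q$ are antiholomorphic and commute. Iterating (4), the covariant jet is therefore an ordinary Taylor jet:
$$j^r(e^{-Q}f)(z)=\text{the $r$-jet at }\zeta=0\text{ of }\ e^{-Q(z)-2\partial Q_z(\zeta)}f(z+\zeta).\tag{5}$$

Let $\chi$ be a fixed cutoff, equal to $1$ near $0$ and supported in $|z|<\iota$. For a polynomial $f:\mathbb C^n\to\mathbb C^m$ define
$$\sigma_x[f]=\chi(hz)\,e^{-Q(z)}f(z)\in\Gamma(E_k).$$
Let $\|f\|$ be the sum of the norms of the coefficients of $f$, and let $\deg f\le D$. Lemma 2.2 gives
$$|\nabla^j\sigma_x[f]|+h^{-1}|\nabla^j\bar\partial\sigma_x[f]|\le C_j\|f\|\,(1+D)^{j+1}(1+|z|)^De^{-|z|^2/10},\tag{6}$$
with $C_j$ independent of $f$ and $D$.

Let $\sigma_{x,I}$, $1\le I\le N$, be the sections obtained from the vector monomials of degree at most $r$. By (5), for large $k$ their $r$-jets form a frame over $B(x,1)$ with uniformly bounded inverse.

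We will pass to limit sections, following Mohsen [M2].

**Lemma 2.3.** *Let $k\to\infty$ along any subsequence, let $s_k\in\mathcal A_k(\mathbf b)$, and choose standard charts at any points $x_k$. Along a further subsequence, the metrics, almost complex structures and connections converge in $C^\infty_{\rm loc}(\mathbb C^n)$ to a model in which $F^0$ is $\mathfrak g$-valued. Moreover, $s_k\to e^{-Q}f$ in $C^\infty_{\rm loc}$, with $f$ entire and $|e^{-Q}f|\le b_0$.*

*Proof.* The forms $F^0$ are bounded and lie within $O(h)$ of $\mathfrak g$-valued forms. Apply Lemma 2.2 and the Arzelà–Ascoli theorem. The limit section is holomorphic because $\bar\partial s_k\to0$. ∎

## 3. Globalisation without loss

For an $M$-tuple $u$ of sections and $w\in\mathbb C^M$, put $u_w=\sum w_au_a$. In this section $\theta$ denotes the quantity (2) for any finite family of submanifolds, or of subsets of submanifolds.

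**Proposition 3.1.** *There are $M\ge N$, $\mathbf b^*$ and $C_*,c_*,p_*>0$, depending only on $X$, $(E_k)$ and $r$, such that the following holds for all large $k$.*

*Say that $u\in\mathcal A_k(\mathbf b^*)^M$ **generates** on a set if, at each of its points $x'$, the map $w\mapsto j^ru_w(x')$ has a right inverse of norm at most $C_*$. Let $R\ge1$, $0<\delta\le1$ and*
$$\eta\ge C_*\delta e^{-c_*R^2}.\tag{7}$$
*Suppose that for every $x\in X$, every $s'\in\mathcal A_k(\mathbf b+\mathbf b^*)$ and every $u$ generating on $B(x,R)$,*
$$\mathbb P\Big(\inf_{B(x,R)}\theta(s'+u_w,\cdot)<2\eta\Big)\le p_*,\tag{8}$$
*where $w$ is uniform in the ball $|w|\le\delta$. Then each $s\in\mathcal A_k(\mathbf b)$ admits $\tau\in\mathcal A_k(\delta\mathbf b^*)$ with $\theta(s+\tau)\ge\eta$.*

*Proof.* A ball of radius $t'$ in $(X,g_k)$ contains at most $C(1+t'/t)^{2n}$ points of a $t$-separated set. This holds for $g$ by compactness, and it is scale invariant.

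Choose a maximal $1$-separated set $\mathcal N\subset X$. By (6), all sums
$$\sum_{y\in\mathcal N,\,I}a_{y,I}\sigma_{y,I},\qquad |a_{y,I}|\le1,$$
satisfy fixed asymptotic holomorphicity bounds. At any point, the terms centred at distance at least $t$ contribute at most $Ce^{-ct^2}$ to the derivatives of order at most $r+1$.

*Generating families of bounded size.* Partition $\mathcal N$ into a bounded number of $D$-separated classes $\mathcal N^\alpha$, where $D$ is a large constant. Let $\{x_i\}$ be a maximal $R$-separated subset of $X$, and put
$$u^i_{\alpha,I}=\sum_{y\in\mathcal N^\alpha\cap B(x_i,2R)}\sigma_{y,I}.$$
A point $x'\in B(x_i,R)$ lies within distance $1$ of some $y\in\mathcal N^\alpha\cap B(x_i,2R)$, for some $\alpha$. For this $\alpha$,
$$j^ru^i_{\alpha,I}(x')=j^r\sigma_{y,I}(x')+O(e^{-c(D-1)^2}).$$
We fix $D$ so large that these jets form a frame with bounded inverse. Then $u^i$ generates on $B(x_i,R)$. The number $M$ of indices $(\alpha,I)$ and all the bounds are independent of $R$ and $k$.

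*The random perturbation.* Choose independent $w_i$, uniform in $|w|\le\delta$, and put $\tau=\sum_iu^i_{w_i}$. Each $y\in\mathcal N$ belongs to boundedly many balls $B(x_i,2R)$. After enlarging $\mathbf b^*$, both $\tau$ and all its partial sums lie in $\mathcal A_k(\delta\mathbf b^*)$.

Let $\tau_i$ be the partial sum over those $j$ with $\operatorname{dist}(x_i,x_j)\le4R$. The omitted terms are centred at distance at least $R$ from $B(x_i,R)$. For suitable $C_*,c_*$, (3) and (7) give
$$\theta(s+\tau,\cdot)\ge\theta(s+\tau_i,\cdot)-\eta\quad\text{on }B(x_i,R).\tag{9}$$

Let $\mathcal E_i$ be the event $\inf_{B(x_i,R)}\theta(s+\tau_i,\cdot)<2\eta$. It is an open condition on the $w_j$. Conditioning on all $w_j$ with $j\ne i$ and applying (8) gives $\mathbb P(\mathcal E_i)\le p_*$.

The event $\mathcal E_i$ is independent of the collection of all $\mathcal E_l$ with $\operatorname{dist}(x_i,x_l)>8R$. There are at most $\Delta$ other indices $l$, with $\Delta$ independent of $R$ and $k$.

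The Lovász local lemma ([EL]; see [AlS, Corollary 5.1.2]) states that finitely many events can all be avoided if each has probability at most $1/(e(\Delta+1))$ and is mutually independent of all but $\Delta$ of the others. Take $p_*=1/(e(\Delta+1))$. An outcome avoiding every $\mathcal E_i$ proves the proposition, by (9). ∎

The next lemma relates (8) to a Sard problem. Put $\Psi(x,w)=j^r(s+u_w)(x)$.

**Lemma 3.2.** *Let $s\in\mathcal A_k(\mathbf b)$, let $u$ generate at $x$, and let $|w|\le1$. Suppose that $\theta_S(s+u_w,x)<t$, with $t$ sufficiently small. Then there are $\tilde w$ with $|\tilde w-w|\le Ct$ and $\Psi(x,\tilde w)\in S$, and a unit conormal to $S$ at this point whose pullback $(\ell,\xi)\in T_x^*X\oplus(\mathbb C^M)^*$ under $\Psi$ satisfies*
$$|\ell|\le Ct,\qquad |\xi|\ge c.$$

*Proof.* Choose $y$ and $(\mu,\lambda)$ making the expression in (2) less than $t$. The right inverse gives $\tilde w$ with $\Psi(x,\tilde w)=y$ and $|\tilde w-w|\le Ct$. The pullback of $(\mu,\lambda)$ is
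$$\ell=\mu+\lambda\circ\nabla j^r(s+u_{\tilde w})(x),\qquad \xi(v)=\lambda(j^ru_v(x)).$$
Thus $|\ell|\le Ct$. It follows that $|\mu|\le Ct+C|\lambda|$, so $|\lambda|\ge c$ for small $t$. Finally, $|\xi|\ge|\lambda|/C_*$. ∎

This proof uses only $C^{r+1}$ bounds at $x$ and the bound on the right inverse. It therefore also applies in the model.

## 4. A complex Sard estimate on large balls

Let $S\subset\mathbb C^N$ be a smooth, locally closed algebraic subvariety of pure codimension $p\ge1$, and put $q=\max(1,p-n)$. Let
$$\Phi(z,w)=P(z)+U(z)w\in\mathbb C^N,\qquad (z,w)\in\mathbb C^n\times\mathbb C^M,$$
where $P$ and the matrix $U$ are polynomials of degree at most $d$, with $d\ge1$. The set
$$Z=\{(z,w):\ U(z)\text{ is onto},\ \Phi(z,w)\in S\}$$
is a smooth algebraic variety. Let $\mathrm{Crit}(R,\delta,\eta)$ be the set of $w$ with $|w|\le\delta$ for which there are a point $(z,w)\in Z$ with $|z|\le R$ and a nonzero conormal $(\ell,\xi)$ to $Z$ there with $|\ell|\le\eta|\xi|$. Real and complex conormals give the same set, by taking real parts.

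**Proposition 4.1.** *For $R\ge1$ and $0<\eta\le\delta$, the set $\mathrm{Crit}(R,\delta,\eta)$ is covered by at most*
$$C\,(d+R^2)^n\,(\delta/\eta)^{2M-2q}$$
*balls of radius $\eta$, where $C$ depends only on $S$, $n$ and $M$.*

Comparing upper and lower volume bounds for a complex variety is the method of [A3, §4]. Here we apply it to a rescaled conormal variety and keep track of bidegrees. We use three classical facts.

- **Wirtinger's formula** [C]. The volume of a pure $D$-dimensional analytic set in affine space is the sum of the volumes, counted with multiplicity, of its projections to the coordinate $D$-planes.
- **Lelong's bound** [C]. A closed pure $D$-dimensional analytic set has volume at least $\pi^Dt^{2D}/D!$ in any ball of radius $t$ centred on it.
- **Bézout's inequality** [F, §12.3]. A linear section of a pure-dimensional projective variety has at most as many isolated points as the degree of the variety.

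*Proof.* Put $T=\delta/\eta$. Suppose first that $q=1$.

At the cost of a factor $M$, we consider only conormals for which $\xi_M$ is a largest coordinate of $\xi$. Normalise them by $\xi_M=1$. Let $V^0$ be the part of the complex conormal bundle of $Z$ where $\xi_M=1$. It is empty or of pure dimension $D=n+M-1$. Embed it in affine space by the coordinates
$$z,\qquad w'=w/\eta,\qquad \ell'=\ell/\eta,\qquad \xi_1,\dots,\xi_{M-1}.$$
Its closure $V$ is algebraic, and $V\setminus V^0$ has smaller dimension. Let $\Pi$ be the polydisc
$$|z_i|<R+1,\quad |w'_i|<T+1,\quad |\ell'_i|<\sqrt M+1,\quad |\xi_i|<2.$$

An $\eta$-separated set of the values $w$ under consideration lifts to a $1$-separated subset of $V^0$. The open balls of radius $1/2$ about the lifted points are disjoint and lie in $\Pi$. By Lelong's bound it suffices to prove
$$\operatorname{vol}(V^0\cap\Pi)\le C(d+R^2)^nT^{2M-2}.\tag{10}$$

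*Eliminating one coordinate.* Since $(\ell,\xi)$ is conormal to $Z$, on $V^0$ we have
$$dw'_M=-\sum_{i<M}\xi_i\,dw'_i-\sum_i\ell'_i\,dz_i.$$
The coefficients are bounded on $\Pi$. So the terms of Wirtinger's formula that involve $w'_M$ are bounded by a constant times the sum of the other terms.

Consider a coordinate projection $\mathrm{pr}$ to $\mathbb C^D$ that omits $w'_M$ and uses $j$ of the coordinates $z_i$. Then
$$\operatorname{vol}(\mathrm{pr}(\Pi))\le CR^{2j}T^{2M-2}.\tag{11}$$

*Bounding the multiplicity.* We claim that every fibre of $\mathrm{pr}|_{V^0}$ has at most $Cd^{n-j}$ isolated points. Let $Y$ be the variety of triples $(w,y,\lambda)$ with $w\in\mathbb C^M$, $y\in S$ and $\lambda$ conormal to $S$ at $y$. Its projective closure $\overline Y$ depends only on $S$ and $M$.

Over the open set where $U$ is onto, $V^0$ is isomorphic to the subvariety of $\mathbb C^n\times Y$ defined by
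$$y=\Phi(z,w),\qquad(\lambda U(z))_M=1.$$
The isomorphism is given by $\ell=\lambda\,\partial_z\Phi$ and $\xi=\lambda U$.

Fix the $j$ chosen coordinates $z_i$. A fibre of $\mathrm{pr}$ is then an open subset of a locus in $\mathbb P^{n-j}\times\overline Y$ defined by equations of degree at most $d$ in $z$ and at most $2$ in $(w,y,\lambda)$. This locus is a linear section for the embedding by $\mathcal O(d,2)$. With $e=\dim Y$, the degree of the embedded variety is
$$\binom{n-j+e}{e}\,d^{\,n-j}\,2^e\deg\overline Y.$$
Bézout's inequality proves the claim.

Only points where $\mathrm{pr}$ has nonzero Jacobian contribute to Wirtinger's formula, and such points are isolated in their fibres. Multiplying (11) by $Cd^{n-j}$ and summing over the projections gives (10).

Now suppose that $q=p-n\ge2$. Take $V^0=Z$, in the coordinates $(z,w')$. It has dimension $M-q$, so each coordinate projection uses at most $M-q$ of the $w'_i$. Hence (11) holds with $T^{2M-2q}$. The multiplicity bound holds with $Y=\mathbb C^M\times S$, and the same argument finishes the proof. ∎

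## 5. Proof of Theorem A

Put
$$d=\lceil20\Lambda(\delta)\rceil,\qquad R=d^{1/4},\qquad \eta=\kappa\,\delta\,d^{-n/(2q)}.$$
We will choose a small constant $\kappa$, and then $\delta_0$. For fixed $\kappa$, condition (7) holds when $\delta$ is small. It remains to verify (8).

**Step 1: the estimate in a limit model.** Consider a model given by Lemma 2.3. Let $s=e^{-Q}f$ and $u_a=e^{-Q}f_a$ be limits of sections in $\mathcal A_k(\mathbf b+\mathbf b^*)$ and $\mathcal A_k(\mathbf b^*)$ respectively, with $u$ generating on $|z|\le R$. We claim that
$$\mathbb P\Big(\inf_{|z|\le R}\theta_{\mathcal S}(s+u_w,z)<3\eta\Big)\le p_*.\tag{12}$$

We have $|f(z)|\le Ce^{C|z|^2}$. By Cauchy's inequality on the ball of radius $\sqrt d$, the homogeneous part of $f$ of degree $j$ is bounded by $Ce^{Cd}(|z|/\sqrt d)^j$. So the Taylor polynomial $\tilde f$ of degree $d$ satisfies
$$|f-\tilde f|\le Ce^{Cd}(2d^{-1/4})^d\qquad\text{on }|z|\le2R.$$
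For small $\delta$, the covariant derivatives of $e^{-Q}(f-\tilde f)$ of order at most $r+1$ are therefore bounded on $|z|\le R$ by
$$CR^{r+1}e^{Cd}(2d^{-1/4})^d\le d^{-d/5}\le\delta^2.$$
The same holds for each $f_a$.

Put $\tilde s=e^{-Q}\tilde f$ and $\tilde u_a=e^{-Q}\tilde f_a$. For small $\delta$, the family $\tilde u$ generates on $|z|\le R$ with constant $2C_*$. By (3), the event in (12) implies that $\theta_S(\tilde s+\tilde u_w,z)<4\eta$ for some $S\in\mathcal S$ and some $|z|\le R$.

Let $\Phi(z,w)$ be the ordinary Taylor $r$-jet at $z$ of $\tilde f+\sum w_a\tilde f_a$. It has the form required in §4. By (5), $U(z)$ is onto for $|z|\le R$. The exponent in (5) is affine in $\zeta$, with values in $\mathfrak g+i\mathfrak g$. Admissibility therefore gives
$$j^r(\tilde s+\tilde u_w)(z)\in S\iff\Phi(z,w)\in S.$$
Consequently the covector supplied by Lemma 3.2 is conormal to the variety $Z$ of §4. Every $w$ in the event (12) thus lies within $C\eta$ of the set $\mathrm{Crit}(R,2\delta,C\eta)$ associated with some $S\in\mathcal S$.

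Apply Proposition 4.1 and divide by the volume of the ball $|w|\le\delta$. Since $R^2\le d$, the probability in (12) is at most
$$Cd^n(\eta/\delta)^{2q}=C\kappa^{2q}.$$
Here $C$ is independent of $\kappa$ and of the limit model. Choose $\kappa$ with $C\kappa^{2q}\le p_*$. This proves (12).

**Step 2: large $k$.** Fix $\delta$, and hence $R$ and $\eta$. Suppose that (8) fails for a sequence $k\to\infty$, with data $x_k,s'_k,u_k$. By Lemma 2.3, we may assume that these data converge in standard charts. The limit family generates on $|z|\le R$.

Each $S\in\mathcal S$ is invariant under parallel transport. Its conormals therefore have $\mu=0$, and in a standard chart its fibre is the fixed set $S\subset\mathbb C^N$. Thus $\theta_S$ is one fixed Lipschitz function of the components of $(j^rs,\nabla j^rs)$, the same for every $k$ and for the model.

It follows that $\theta_{\mathcal S}(s'_k+(u_k)_w,z)$ converges uniformly on $|z|\le R$, $|w|\le\delta$. For large $k$, the event in (8) is then contained in the event in (12). This is a contradiction.

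Proposition 3.1 now gives $\tau\in\mathcal A_k(\delta\mathbf b^*)$ with $\theta_{\mathcal S}(s+\tau)\ge\eta$. To obtain $|\tau|_{C^{r+1}}<\delta$, replace $\delta$ by a small constant multiple of itself. This changes only $c$. ∎

## 6. Optimality

In this section $q=\max(1,m-n)$. We construct a polynomial map whose critical values form a fine grid that persists under perturbation.

**Lemma 6.1.** *Let $\beta$ be a large integer and $d=\beta^{2q}$. There is a polynomial $H:\mathbb C^n\to\mathbb C^m$ of degree at most $2d$, with $\|H\|\le Cd^{n+2}$, that has the following property. Let $\varphi$ be a holomorphic map from the polydisc $|t_j|<2$ to $\mathbb C^m$, with*
$$|\varphi(0)|\le1,\qquad|\varphi-\varphi(0)|\le d^{-n}.$$
*Then at some point of this polydisc the differential of $H+\varphi$ is not onto and $|H+\varphi|\le Cd^{-n/(2q)}$.*

*Proof.* The set $\Gamma=\beta^{-1}\{0,\dots,\beta-1\}^{2q}\subset\mathbb R^{2q}=\mathbb C^q$ has $d$ elements. Let $\gamma:\mathbb C\to\mathbb C^q$ be a polynomial of degree less than $d$ that maps the $d$-th roots of unity onto $\Gamma$. By discrete Fourier inversion, its coefficients have norm at most $\sqrt{2q}$. Put
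$$P(t)=2\sum_{j=1}^n\beta^{1-j}\gamma(t_j)-\mathbf 1,\qquad \mathbf 1=(1,\dots,1)\in\mathbb R^{2q}.$$
By expansion in base $\beta$, the values of $P$ at $n$-tuples of $d$-th roots of unity form a grid of mesh $2\beta^{-n}$ in $[-1,1)^{2q}$.

Let $a=m-q\le n$, $A=d^{n+2}$ and $v_j=t_j^d-1$. Define
$$H=\Big(Av_1,\dots,Av_a,\ P+A\sum_{a<j\le n}v_j^2\Big).$$
The sum is nonempty only if $q=1$, so the formula makes sense. The bounds on the degree and on $\|H\|$ are clear.

Given $\varphi$, choose an $n$-tuple $\zeta$ of $d$-th roots of unity with
$$|P(\zeta)+\varphi(0)|\le C\beta^{-n}.$$
Near $\zeta$ use the coordinates $v_j$, with $|v_j|<1/2$ and $t_j=\zeta_j(1+v_j)^{1/d}$. There $|t_j|^d\le3/2$, so the map $\psi=(0,P)+\varphi$ is bounded by $Cd$.

Put $v'_j=v_j+\psi_j/A$ for $j\le a$, and $v'_j=v_j$ for $j>a$. By Cauchy's inequalities, this change of variables is within $Cd/A$ of the identity in $C^1$ on $|v_j|\le1/4$. It therefore has an inverse defined on $|v'_j|<1/8$. In the new coordinates,
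$$H+\varphi=\Big(Av'_1,\dots,Av'_a,\ A\sum_{j>a}(v'_j)^2+\tilde\psi(v')\Big),\qquad|\tilde\psi|\le Cd.$$

Set $v'_1=\dots=v'_a=0$. Solve the equations
$$v'_j=-\frac{\partial_j\tilde\psi(v')}{2A}\qquad(a<j\le n)$$
by the contraction principle. At the solution, $|v|+|v'|\le Cd/A$. The derivatives of $H+\varphi$ in the directions $j>a$ vanish there, so its differential has rank at most $a<m$. Its value there is
$$\big(0,\ P(\zeta)+\varphi'(0)\big)+O(d^2/A+d^{-n}),$$
where $\varphi'(0)$ denotes the last $q$ components of $\varphi(0)$; in the choice of $\zeta$ above, $\varphi(0)$ likewise stands for these components. The value is thus $O(\beta^{-n})=O(d^{-n/(2q)})$. ∎

**Proof of Theorem B.** Let $\epsilon>0$ be a small constant. Let $d$ be the largest number of the form $\beta^{2q}$ not exceeding $\epsilon\Lambda(\delta)$. For small $\delta$ we have $d\ge\epsilon\Lambda(\delta)/2$ and $d\log d\le\epsilon\log(1/\delta)$. Fix $x\in X$ and put
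$$\rho=d^{-n-1},\qquad f(z)=\delta H(z/\rho),\qquad s_k=\sigma_x[f].$$

We have $\|f\|\le\delta e^{Cd\log d}$. Also,
$$(1+2d)^{j+1}\le(j+1)!\,e^{1+2d},\qquad\sup_z(1+|z|)^{2d}e^{-|z|^2/10}\le e^{Cd\log d}.$$
So the right side of (6) is at most $C'_j\delta^{1-C\epsilon}$, with $C$ independent of $j$. Fix $\epsilon$ with $C\epsilon\le1/2$. Then $s_k\in\mathcal A_k(\mathbf b)$ for large $k$, with $\mathbf b$ independent of $\delta$.

Let $\sigma_k$ be as in the theorem. Take a subsequence realising the upper limit and apply Lemma 2.3. The limit of $\sigma_k$ is $e^{-Q}(f+\delta\phi)$, where $\phi$ is entire and $|e^{-Q}\phi|\le1$. In particular, $|\phi(0)|\le1$ and $|\phi(z)-\phi(0)|\le C|z|$ for $|z|\le1$.

For large $d$, Lemma 6.1 therefore applies to $\varphi(t)=\phi(\rho t)$. It gives a point $z_*$ with $|z_*|\le1$ at which the differential of $f+\delta\phi$ is not onto and
$$|f+\delta\phi|\le C\delta d^{-n/(2q)}.$$
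Choose a unit covector $\lambda$ that annihilates the image of $e^{-Q}\partial(f+\delta\phi)$ at $z_*$. By (4), the limit section has $\theta_{S_0}\le C\delta d^{-n/(2q)}$ at $z_*$. Convergence in $C^1$ proves the theorem. ∎

We also obtain the sharp form of Donaldson's local lemma for holomorphic maps. A map is *$\eta$-transverse to $0$* if, wherever its norm is at most $\eta$, its differential has a right inverse of norm less than $\eta^{-1}$.

**Corollary 6.2.** *Let $f$ be a holomorphic map from the ball of radius $11/10$ in $\mathbb C^n$ to $\mathbb C^m$, with $|f|\le1$. For small $\delta$ there is $w$ with $|w|\le\delta$ such that $f-w$ is $\eta$-transverse to $0$ on the unit ball, where*
$$\eta=c\,\delta\,(\log\tfrac1\delta)^{-n/(2q)}$$
*and $c=c(n,m)>0$. This is false if $c$ is replaced by a sufficiently large constant.*

*Proof.* A Taylor polynomial $P$ of degree $d=O(\log\frac1\delta)$ approximates $f$ within $\delta^2$ in $C^1$ on the unit ball. Take $S=\{0\}$ and $\Phi=P(z)-w$ in §4. Every unsuitable $w$ lies within $2\eta$ of $\mathrm{Crit}(1,2\delta,2\eta)$. By Proposition 4.1, such $w$ fill a proportion at most $Cd^n(\eta/\delta)^{2q}$ of the $\delta$-ball. This is less than $1$ for small $c$.

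Conversely, let $f(z)=\delta H(4\sqrt n\,z)$. It is bounded by $\delta C^d$ on the ball of radius $11/10$, hence by $1$ when $d$ is a small multiple of $\log\frac1\delta$. Apply Lemma 6.1 to the constant map $\varphi=-w/\delta$. ∎

## 7. Real strata

### 7.1. The hypotheses of Theorem C

Let $S_k\subset\mathcal J^rE_k$ be embedded real $C^1$ submanifolds of positive codimension. Put $\partial S_k=\overline{S_k}\setminus S_k$ and
$$S_k(\epsilon)=\{y\in S_k:\ |y|\le1/\epsilon,\ \operatorname{dist}(y,\partial S_k)\ge\epsilon\}.$$

The sequence $S_k$ is **regular** if for each $\epsilon>0$ there are $\rho,C>0$ and numbers $o_k\to0$ with the following property. Let $y\in S_k(\epsilon)$, and use a standard chart centred at its base point. On the $\rho$-ball about $y$, there are $\mathbb R^p$-valued functions $f$ and $\hat f$ such that

- $S_k=f^{-1}(0)$, and $df$ has a right inverse of norm at most $C$ at each point;
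- $|f-\hat f|_{C^1}\le o_k$ and $|\hat f|_{C^{2n+1}}\le C$.

An ordered family $(S^1_k,\dots,S^L_k)$ satisfies **(W)** if the following holds. Let $k\to\infty$ along a subsequence. Let $y_k\in S^a_k$ be bounded, with $\operatorname{dist}(y_k,\partial S^a_k)\to0$, and let $\nu_k$ be unit conormals to $S^a_k$ at $y_k$. Then along a further subsequence there are $b<a$ and points $y'_k\in S^b_k$, above points $x'_k$, such that $\operatorname{dist}(y_k,y'_k)\to0$ and one of the following holds:

1. There are unit conormals $\nu'_k$ to $S^b_k$ at $y'_k$ with $|\nu_k-\nu'_k|\to0$ in standard charts.
2. For every asymptotically holomorphic sequence with $j^rs_k(x'_k)=y'_k$, we have $\theta_{S^b_k}(s_k,x'_k)\to0$.

Alternative 1 is Whitney's condition (a), uniformly in $k$. Alternative 2 is the property of the exceptional points $S\setminus\Theta_S$ of a quasi-stratification on which [A1, §4] relies, and we take it as their definition. It holds, for example, at the points of $S_0$ whose first-order component is not onto.

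### 7.2. Proof of Theorem C

We use the following case of Yomdin's quantitative Sard theorem ([Y]; see also [YC, Chapter 9]). Let $\psi$ map a fixed ball in $\mathbb R^a$ to $\mathbb R^b$, where $a\ge b$, and suppose that its $C^l$ norm is bounded. For $0<t<1$, consider its values at the points where $|\xi\circ d\psi|\le t$ for some unit covector $\xi$. These values are covered by at most
$$C\,t^{-(b-1)-(a-b+1)/l}\tag{13}$$
balls of radius $t$. If $a<b$, the whole image of $\psi$ is trivially covered by $Ct^{-(b-1)}$ such balls.

**Lemma 7.1.** *Let $S_k$ be regular. For each $\epsilon$, $\mathbf b$ and $0<\delta\le1$ there is $\eta>0$ such that, for large $k$, every $s\in\mathcal A_k(\mathbf b)$ admits $\tau\in\mathcal A_k(\delta\mathbf b^*)$ with $\theta_{S_k(\epsilon)}(s+\tau)\ge\eta$.*

*Proof.* We verify (8), for a small $\eta$ chosen below. Let $W\subset B(x,R)\times\{|w|\le2\}$ be the set of pairs $(x',\tilde w)$ that Lemma 3.2 produces from the event in (8). Cover $W$ by $CR^{2n}$ balls of a small fixed radius, centred on $W$.

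At one such centre, use the functions $f,\hat f$ given by regularity. The map $\Psi$ has bounded derivatives of every order, and its differential at the centre has a bounded right inverse. Hence, for large $k$, the map $\hat f\circ\Psi$ is $C^{2n+1}$-bounded and uniformly submersive on a ball of fixed radius. It is also $Co_k$-close to $f\circ\Psi$ in $C^1$.

By the implicit function theorem, the zero set $\hat Z$ of $\hat f\circ\Psi$ near the centre has a $C^{2n+1}$-bounded parametrisation by a ball in $\mathbb R^a$, where $a=2n+2M-p$. Each point of $\Psi^{-1}(S_k)$ in the small ball lies within $Co_k$ of a point of $\hat Z$, and the tangent spaces at these two points are $Co_k$-close.

Take $k$ so large that $o_k\le\eta$. At a point $(x',\tilde w)\in W$, Lemma 3.2 gives a conormal $(\ell,\xi)$ to $\Psi^{-1}(S_k)$ with $|\ell|\le C\eta$ and $|\xi|\ge c$. At the nearby point of $\hat Z$, the form $\xi\circ dw$ is therefore $O(\eta)$ on $T\hat Z$. So $\tilde w$ lies within $C\eta$ of a value counted in (13), for the projection $\hat Z\to\mathbb C^M$ and $t=C\eta$.

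Here $b=2M$, $l=2n+1$ and $a-b+1\le2n$. Summing over the small balls, the probability in (8) is at most
$$C\delta^{-2M}R^{2n}\eta^{1/(2n+1)}.$$
Take $R=C'\sqrt{\log(1/\eta)}$, with $C'$ large enough that (7) holds. The displayed bound then tends to $0$ with $\eta$. Choose $\eta$ making it at most $p_*$, and apply Proposition 3.1. ∎

**Lemma 7.2.** *Assume (W), and fix $a$, $\mathbf b$ and $\gamma>0$. There is $\epsilon>0$ such that, for large $k$, every $s\in\mathcal A_k(\mathbf b)$ with $\theta_{S^b_k}(s)\ge\gamma$ for all $b<a$ satisfies*
$$\theta_{S^a_k\setminus S^a_k(\epsilon)}(s)\ge\epsilon.$$

*Proof.* Suppose not. Then along some sequence $k\to\infty$ there are such sections $s_k$, numbers $\epsilon_k\to0$, points $y_k\in S^a_k\setminus S^a_k(\epsilon_k)$ and unit conormals $\nu_k$ for which the expression in (2) tends to zero. The $y_k$ are bounded, so they approach $\partial S^a_k$. Apply (W).

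In alternative 1, the $C^2$ bounds on $j^rs_k$ show that the expression in (2) for $(y'_k,\nu'_k)$ also tends to zero. This contradicts $\theta_{S^b_k}(s_k)\ge\gamma$.

In alternative 2, add to $s_k$ a combination of the $\sigma_{x'_k,I}$, with coefficients tending to zero, so that its jet passes through $y'_k$. By (3) we get $\theta_{S^b_k}(s_k,x'_k)\to0$, the same contradiction. ∎

To prove Theorem C, we treat the strata in order, keeping all sections in $\mathcal A_k(\mathbf b+\mathbf b^*)$. Suppose that $\theta\ge2\gamma$ has been achieved for the strata before $S^a_k$. Take $\epsilon$ from Lemma 7.2 for this $\gamma$ and these bounds.

Apply Lemma 7.1 to $S^a_k(\epsilon)$, with a perturbation of size $\delta_a$. By (3), the earlier strata retain $\theta\ge\gamma$ if $\delta_a$ is small enough. Lemma 7.2 then gives a uniform bound on the rest of $S^a_k$.

Choose the $\delta_a$ so that their sum is a small constant multiple of $\min(\delta,1)$. All choices of constants are independent of $k$ and $s$. After $L$ steps, Theorem C follows. ∎

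### 7.3. Auroux's stratifications satisfy these hypotheses

We refer to conditions (1)–(5) of [A1, Definition 3.2]. Order the strata compatibly with the boundary relation.

*Regularity.* Near a base point, take fibre coordinates $v$ with respect to an asymptotically holomorphic frame of $\mathcal J^rE_k$. For the connection used in [A1], such a frame consists of the symmetric products of the coframe tensored with the sections $\sigma_x[e_i]$, where $e_i$ is the standard basis of $\mathbb C^m$. For the modified connection of [A3, MT], use the jets $j^r\sigma_{x,I}$.

Auroux's conditions (3) and (4) bound the defining functions $f(z,v)$ in $C^2$, and show that their antiholomorphic derivatives in $(z,v)$ tend to zero. Every $C^1$ limit as $k\to\infty$ is therefore a bounded holomorphic function. By compactness and Cauchy's inequalities, on a smaller ball $f$ is $o(1)$-close in $C^1$ to a function with bounded $C^{2n+1}$ norm, uniformly in the point. His conditions (1) and (2) give the local equation and the right inverse. The change to a standard chart has bounded derivatives, so the strata are regular.

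*Condition (W).* Suppose that $y_k\in S^a_k$ approaches $\partial S^a_k$. Along a subsequence it approaches points $y'_k$ of an earlier stratum $S^b_k$. Either these points are exceptional, which is alternative 2, or $S^b_k\subset\partial S^a_k$.

In the second case, if $y'_k$ approaches $\partial S^b_k$, we pass to a still earlier stratum and repeat. Since $\partial S^a_k$ is closed, it contains every stratum that lies in $\partial S^b_k$. After finitely many steps we reach either exceptional points, or points of a stratum $S^b_k\subset\partial S^a_k$ that stay a fixed distance from $\partial S^b_k$.

At points of the latter kind, Auroux's condition (5) and the $C^2$ bounds show that the restriction of $\nu_k$ to $T_{y'_k}S^b_k$ tends to zero. This gives alternative 1.

Thus, on closed manifolds, Theorem C contains [A1, Theorem 1.1] for Whitney stratifications. It also contains it for quasi-stratifications, with exceptional points understood as in §7.1.
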